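\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Lc}{\mathscr L}
\newcommand{\Mc}{\mathscr M}
\newcommand{\Sf}{{\sf S}}
\newcommand{\tr}{{\sf T}}
\newcommand{\fra}{\mathfrak f}
\newcommand{\Lf}{{\bf L}_{\fra}}
\newcommand{\bz}{{\bf z}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the spectral cocycle bound]
{A short proof of the spectral cocycle bound for substitution tilings}
\author{Claude}
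\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Solomyak and
Trevi\~no that bounds the local dimension of spectral measures of deformed
pseudo-self-similar tilings by a Lyapunov exponent of the spectral cocycle.
We weight the twisted ergodic integral with a tent function and expand the
weight in a telescoping sum of its minima over super-tiles. No domain has to
be decomposed into super-tiles, and neither unique ergodicity nor tile
frequencies are needed.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the main theorem of Solomyak and Trevi\~no
\cite[Theorem 4.2]{ST}. That theorem concerns the translation action on the
space of a deformed pseudo-self-similar tiling of $\R^d$. It bounds the lower
local dimension of spectral measures from below, in terms of a pointwise
Lyapunov exponent of the spectral cocycle. We prove it in full, including the
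estimate at the origin, from the definitions, the spectral theorem and the
Perron--Frobenius theorem.

The {\em spectral cocycle} is due to Bufetov and Solomyak \cite{BS14,BS20},
who worked in dimension one. For undeformed tilings it reduces to the Fourier
matrix cocycle of Baake, G\"ahler and Ma\~nibo \cite{BGM}. Estimates for
deformed tilings in higher dimensions were obtained by Trevi\~no \cite{Tre},
and were formulated in terms of the cocycle, for expansions that may rotate,
in \cite{ST}. For undeformed tilings, finer results at the origin are due to
Emme \cite{Emme} and Roca Gonz\'alez \cite{Roca}.

The proofs known to us of such higher-dimensional estimates at a general
frequency (\cite{Tre,ST}, and \cite{MM} for self-affine tilings) integrate
over a cube and cut the cube into super-tiles, as in \cite[Lemma 3.2]{BS13}.
In \cite{ST} one first bounds the inner and outer radii of deformed
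super-tiles by comparing chains of tiles (Lemma 3.9 there). One then counts
the super-tiles of each level that lie near the boundary of the cube
(Lemma 7.3), and sums over the levels in two separate cases. The estimate at
the origin rests, in addition, on unique ergodicity of the deformed system,
which comes from a quasi-isometry and linear repetitivity (Lemma 3.10 and
Corollary 3.12), and on a computation of tile frequencies.

These steps can be avoided. Replace the cube by a tent function $w$ of radius
$R$, and let $w_n$ be equal, on each super-tile of level $n$, to the minimum
of $w$ on that super-tile. Then
$$
w=(w-w_0)+(w_0-w_1)+(w_1-w_2)+\cdots .
$$
The term $w_n-w_{n+1}$ is constant on super-tiles of level $n$, whose twisted
integrals are given by the cocycle. It is also bounded {\em pointwise} by
$C(\theta^n/R)^\beta$ for every $0<\beta\le1$, where $\theta$ is the expansion
constant. This gives a single inequality, Proposition~\ref{prop-main}, and the
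dimension bound follows from it by the root test. The same inequality
identifies the mean of a test function, which settles the case of the origin.

Several ingredients are borrowed. Lemma~\ref{lem-coc} is the identity for
which the cocycle was designed \cite[Lemma 7.2]{ST}, and the passage from
twisted averages to spectral measures is Hof's argument \cite{Hof}; we prove
both. Telescoping along nested partitions is the chaining device behind the
dyadic bounds for Wasserstein distances, see \cite{BLG,WB}, and \cite{Klo} for
H\"older test functions. If $w$ were the indicator of a cube, the terms
$w_n-w_{n+1}$ would be the indicators of the layers in the decomposition of
\cite{BS13}. What we gain from a Lipschitz weight is that the terms are small
everywhere, so that there is no boundary layer to examine.

Section~\ref{sec:back} fixes the setting, Section~\ref{sec:coc} defines the
cocycle and states the theorem, and Section~\ref{sec:proofs} contains the
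proof. Numbered references to \cite{ST} follow its arXiv version.

\section{Background}\label{sec:back}

This section contains only definitions; the setting is that of
\cite[Sections 2 and 3]{ST}. We write $e(t)=\exp(-2\pi i t)$ and
$\widehat\psi(\lambda)=\int e(\langle\lambda,t\rangle)\psi(t)\,dt$.

\subsection{Pseudo-self-similar tilings}
Let $\Tk$ be a tiling of $\R^d$ by labeled convex polytopes that meet
face-to-face. We assume finite local complexity (FLC): up to translation there
are finitely many patches of diameter below any given bound. Choose prototiles
$T_1,\dots,T_m\in\Tk$ and write $\Tk=\{T_k+x:\ k\le m,\ x\in\Lc_k\}$, so that
$0\in\Lc_k$. Let $\varphi$ be a linear similarity of ratio $\theta>1$.

The pseudo-self-similar tilings called {\em L-PSS} in \cite{ST} are tilings of
this kind for which there are finite sets $\Dk_{jk}$ with
\begin{equation}\label{eq-delone}
\Lc_k=\coprod_{j\le m}\ \coprod_{y\in\Dk_{jk}}(\varphi\Lc_j+y),
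\qquad k\le m.
\end{equation}
(They are also required to be repetitive and locally derivable from
$\varphi\Tk$, which we shall not use.) Thus the patches
$$
\omega(T_j+x)=\{T_k+\varphi x+y:\ k\le m,\ y\in\Dk_{jk}\},
\qquad j\le m,\ x\in\Lc_j,
$$
partition $\Tk$, and so do the patches $\omega^n(T)$, $T\in\Tk$, for each $n$.
The union of $\omega(T)$ need not be $\varphi T$. The substitution matrix
$\Sf(k,j)=\#\Dk_{jk}$ is assumed primitive. Its Perron--Frobenius eigenvalue
is $\vartheta_1$, and $\vartheta_2$ is an eigenvalue of largest modulus among
the others ($\vartheta_2=0$ if $m=1$).

\subsection{Deformations and recurrences}
A {\em shape deformation} \cite{CS,JS} is a smooth closed $\R^d$-valued
$1$-form $\fra$ on $\R^d$ whose value at a point is determined by the pattern
of $\Tk$ within a fixed distance of that point. Fix a vertex $v$ of $\Tk$ and
put $H(t)=\int_v^t\fra$. Moving every vertex $p$ to $H(p)$ turns a tile $T$
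into a polytope $T^\fra$ with the same label. When $\fra$ is
{\em admissible}, these polytopes form a tiling $\Tk^\fra$. The deformed
tiling space $X^\fra$ is the closure of $\{\Tk^\fra-t:\ t\in\R^d\}$ in the
local topology, in which two tilings are close if they agree on a large ball
about the origin after a small translation.

Glue the prototiles along their faces in all the ways that occur in $\Tk$;
this is the uncollared Anderson--Putnam complex. For $x\in\Lc_k$, an edge path
from a vertex of $T_k$ to the corresponding vertex of $T_k+x$ projects to a
loop in this complex. The homology classes of these {\em elementary
recurrences} generate a module $\Gamma$ with free generators $a_1,\dots,a_s$.
We denote the coordinates of the class by $\alpha_k(x)\in\Z^s$. The
deformation is {\em elementary} if it is induced from the complex. Then tiles
of one type are deformed into translates of one another, and
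\begin{equation}\label{eq-L}
(T_k+x)^\fra=T_k^\fra+\Lf\,\alpha_k(x),\qquad
\Lf=[\fra(a_1),\dots,\fra(a_s)].
\end{equation}
The substitution takes the recurrence from $T_j$ to $T_j+x$ to the recurrence
from a tile of $\omega(T_j)$ to its copy in $\omega(T_j+x)$. By definition,
$M$ is the integer $s\times s$ matrix of this action on $\Gamma$
\cite[Section 3.4]{ST}. That is,
\begin{equation}\label{eq-M}
\alpha_k(\varphi x+y)=M\alpha_j(x)+\alpha_k(y),
\qquad x\in\Lc_j,\ y\in\Dk_{jk}.
\end{equation}

\subsection{Spectral measures}
Let $\mu$ be a translation-invariant Borel probability measure on $X^\fra$.
The spectral measure $\sigma_\phi$ of $\phi\in L^2(\mu)$ is defined by
$$
\int\phi(\Sk-t)\overline{\phi(\Sk)}\,d\mu(\Sk)
=\int e^{2\pi i\langle\xi,t\rangle}\,d\sigma_\phi(\xi).
$$
For $\kappa\in C_c(\R^d)$ put
$\phi_\kappa(\Sk)=\int\kappa(t)\phi(\Sk-t)\,dt$. By Fubini's theorem,
\begin{equation}\label{eq-spec}
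\|\phi_\kappa\|_{L^2(\mu)}^2=\int|\widehat\kappa(-\xi)|^2\,d\sigma_\phi(\xi).
\end{equation}
The {\em lower local dimension} of $\sigma_\phi$ at $\lambda$ is
$$
d^-(\sigma_\phi,\lambda)
=\liminf_{r\to0}\frac{\log\sigma_\phi(B_r(\lambda))}{\log r}\ \ge 0 .
$$

\section{The cocycle and the bound on local dimension}\label{sec:coc}

For $\bz\in\R^s$ define the $m\times m$ matrices
$$
\Mc(\bz)=\Bigl[\sum_{y\in\Dk_{jk}}
e\bigl(\langle\bz,\alpha_k(y)\rangle\bigr)\Bigr]_{j,k\le m},
\qquad
\Mc(\bz,n)=\Mc\bigl((M^\tr)^{n-1}\bz\bigr)\cdots\Mc(\bz),
$$
with $\Mc(\bz,0)=I$. This is the {\em spectral cocycle}. Note that
$\Mc(0,n)=(\Sf^\tr)^n$. Its upper Lyapunov exponent along $\zeta\in\C^m$ is
$$
\chi^+(\bz,\zeta)=\limsup_{n\to\infty}\frac1n\log\|\Mc(\bz,n)\zeta\|.
$$

The test functions are those of level $0$. Given integrable Borel functions
$\psi_j$ that vanish outside $T_j^\fra$, put
\begin{equation}\label{eq-test}
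\phi(\Sk)=\sum_{j\le m}\ \sum_{x:\ T_j^\fra+x\in\Sk}\psi_j(-x),
\qquad \Sk\in X^\fra .
\end{equation}
For $\kappa\in C_c(\R^d)$, the function $\phi_\kappa$ is given by the same sum
with $\psi_j(-x)$ replaced by $\int\kappa(t)\psi_j(t-x)\,dt$. The latter is
continuous and compactly supported in $x$, so {\em $\phi_\kappa$ is continuous
on $X^\fra$}.

\begin{theorem}[{Solomyak and Trevi\~no \cite[Theorem 4.2]{ST}}]\label{thm}
Let $\Tk$ be a primitive FLC L-PSS tiling, $\fra$ an admissible elementary
deformation, $\mu$ an invariant probability measure on $X^\fra$, and $\phi$ a
function of the form \eqref{eq-test}. For $\lambda\in\R^d$ put
$\bz=\Lf^\tr\lambda$ and
$\zeta=(\widehat\psi_1(\lambda),\dots,\widehat\psi_m(\lambda))^\tr$. Then
\begin{equation}\label{dim1}
d^-(\sigma_\phi,\lambda)\ge
2\min\Bigl\{d-\frac{\chi^+(\bz,\zeta)}{\log\theta},\,1\Bigr\}.
\end{equation}
If $\int\phi\,d\mu=0$, then
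\begin{equation}\label{dim2}
d^-(\sigma_\phi,0)\ge
2\min\Bigl\{d-\frac{\log|\vartheta_2|}{\log\theta},\,1\Bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
(a) In \cite{ST} the tiling is also assumed aperiodic, and $\mu$ is shown to
be unique. Neither fact is needed here.

(b) If the $\psi_j$ are square integrable, then $\phi\in L^2(\mu)$. If they
are only integrable, $\sigma_\phi$ is understood as the locally finite measure
satisfying \eqref{eq-spec}, and the proof covers this case too. Such a measure
exists: since $(\phi_\kappa)_{\kappa'}=(\phi_{\kappa'})_\kappa$, the measures
$|\widehat\kappa(-\xi)|^{-2}\,d\sigma_{\phi_\kappa}(\xi)$, defined where
$\widehat\kappa(-\xi)\ne0$, agree on their common domains.

(c) The proof gives an explicit bound \eqref{eq-ball} for the measure of a
ball, with a constant independent of $\lambda$ and $\phi$.
\end{remark}

\section{Proofs}\label{sec:proofs}

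Fix $\lambda$, $\bz$ and $\zeta$ as in Theorem~\ref{thm}. The letter $C$
stands for constants, not always the same, that depend only on the tiling, the
substitution and the deformation.

\subsection{Deformed super-tiles}
For $T\in\Tk$, let $P_n(T)$ be the union of the deformed tiles of
$\omega^n(T)$. We call it a {\em super-tile of level $n$}. By
\eqref{eq-delone}, the super-tiles of each level partition $\R^d$ up to a null
set, and
\begin{equation}\label{eq-nest}
P_{n+1}(T)=\bigcup_{T'\in\omega(T)}P_n(T').
\end{equation}

\begin{lemma}\label{lem-size}
We have $\vartheta_1=\theta^d$, and every super-tile $P$ of level $n$ satisfies
$\diam P\le C\theta^n$ and $\vol P\ge C^{-1}\theta^{nd}$.
\end{lemma}

\begin{proof}
The tiles of $\omega^n(T_j+x)$ have the form
$T_k+\varphi^nx+\sum_{i<n}\varphi^iy_i$, with the $y_i$ in a fixed finite set.
So this patch lies within distance $C\theta^n$ of $\varphi^nx$. The form
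$\fra$ is bounded, by FLC, so $H$ is Lipschitz. A deformed tile lies in the
convex hull of its vertices, and the diameter bound follows.

By the Perron--Frobenius theorem, the number of tiles in $\omega^n(T)$ is
comparable to $\vartheta_1^n$. Hence so is the volume of this patch, before or
after deformation. The first paragraph now gives
$\vartheta_1^n\le C\theta^{nd}$. It also shows that $B_{\theta^n}(0)$ is
covered by the boundedly many patches $\omega^n(T_j+x)$ with $|x|\le C$, so
that $\theta^{nd}\le C\vartheta_1^n$. Thus $\vartheta_1=\theta^d$.
\end{proof}

Put $g(t)=e(\langle\lambda,t\rangle)\,\phi(\Tk^\fra-t)$.

\begin{lemma}\label{lem-coc}
For $j\le m$, $x\in\Lc_j$ and $n\ge0$,
$$
\int_{P_n(T_j+x)}g
=e\bigl(\langle(M^\tr)^n\bz,\alpha_j(x)\rangle\bigr)\,
\bigl[\Mc(\bz,n)\zeta\bigr]_j .
$$
\end{lemma}

\begin{proof}
By \eqref{eq-L} and \eqref{eq-test}, we have
$\phi(\Tk^\fra-t)=\psi_j(t-\Lf\alpha_j(x))$ inside the tile $(T_j+x)^\fra$.
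This gives the case $n=0$. If the formula holds for $n$, then by
\eqref{eq-nest} and \eqref{eq-M} the integral over $P_{n+1}(T_j+x)$ is
$$
\sum_{k\le m}\sum_{y\in\Dk_{jk}}
e\bigl(\langle(M^\tr)^n\bz,\,M\alpha_j(x)+\alpha_k(y)\rangle\bigr)\,
\bigl[\Mc(\bz,n)\zeta\bigr]_k ,
$$
which is the formula for $n+1$.
\end{proof}

\subsection{Twisted averages with a tent weight}
Let $W_R(t)=\max\{1-|t|/R,\,0\}$, so that $\int W_R=\vol(B_R)/(d+1)$. Define
$$
A_R\phi(\Sk)=\frac1{\int W_R}\int
W_R(t)\,e(\langle\lambda,t\rangle)\,\phi(\Sk-t)\,dt .
$$

\begin{prop}\label{prop-main}
For $R\ge1$ and $0<\beta\le1$,
$$
\sup_{X^\fra}|A_R\phi|\le CN_\beta R^{-\beta},\quad\text{where}\quad
N_\beta=\max_j\|\psi_j\|_1
+\sum_{n\ge0}\theta^{n(\beta-d)}\,\|\Mc(\bz,n)\zeta\|.
$$
\end{prop}

\begin{proof}
Since $A_R\phi$ is continuous, it suffices to bound it at the tilings
$\Tk^\fra-p$, $p\in\R^d$. Put $w(t)=W_R(t-p)$ and $B=B_R(p)$. We have to show
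that $|\int wg|\le CN_\beta R^{-\beta}\vol B$.

Let $w_n$ be equal, on each super-tile of level $n$, to the minimum of $w$ on
that super-tile. Almost everywhere $w\ge w_0\ge w_1\ge\dots\ge0$, by
\eqref{eq-nest}. Also $w_n=0$ for large $n$, because the super-tiles are then
too large to fit in $B$. So we have a finite sum
\begin{equation}\label{eq-tele}
\int wg=\int(w-w_0)\,g+\sum_{n\ge0}\int(w_n-w_{n+1})\,g .
\end{equation}
The function $w$ is $(1/R)$-Lipschitz, is at most $1$, and vanishes outside
$B$. Hence Lemma~\ref{lem-size} gives
\begin{equation}\label{eq-osc}
0\le w-w_n\le\min\{1,\,C\theta^n/R\}\,\one_B
\le C(\theta^n/R)^\beta\,\one_B .
\end{equation}
As $B$ meets at most $C\vol B$ tiles, the first term in \eqref{eq-tele} has
modulus at most $CR^{-\beta}\max_j\|\psi_j\|_1\vol B$.

On each super-tile of level $n$, the function $w_n-w_{n+1}$ is a nonnegative
constant, and by Lemmas~\ref{lem-size} and \ref{lem-coc} the average of $g$
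has modulus at most $b_n=C\theta^{-nd}\|\Mc(\bz,n)\zeta\|$. Since
$w_n\le w$, we get from \eqref{eq-osc} that
$$
\Bigl|\int(w_n-w_{n+1})\,g\Bigr|\le b_n\int(w-w_{n+1})
\le Cb_n(\theta^{n}/R)^\beta\vol B .
$$
Summing over $n$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}
We have $A_R\phi=\phi_\kappa$ with
$\kappa(t)=W_R(t)e(\langle\lambda,t\rangle)/\int W_R$. If
$|\xi-\lambda|\le1/(6R)$, then
$\cos(2\pi\langle\xi-\lambda,t\rangle)\ge\frac12$ on the support of $W_R$, so
$|\widehat\kappa(-\xi)|\ge\frac12$. Take $R=1/(6r)$. By \eqref{eq-spec} and
Proposition~\ref{prop-main},
\begin{equation}\label{eq-ball}
\sigma_\phi(B_r(\lambda))\le4\sup|A_R\phi|^2\le CN_\beta^2\,r^{2\beta},
\qquad 0<r\le\tfrac16,\quad 0<\beta\le1 .
\end{equation}
By the root test, $N_\beta$ is finite whenever
$\beta<d-\chi^+(\bz,\zeta)/\log\theta$. This proves \eqref{dim1}.

Now let $\lambda=0$ and $\int\phi\,d\mu=0$. Let $\rho$ be a positive vector
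with $\Sf\rho=\vartheta_1\rho$, and let
$V=\{\eta\in\C^m:\ \sum_j\rho_j\eta_j=0\}$. This hyperplane is invariant under
$\Sf^\tr$, and the eigenvalues of $\Sf^\tr$ on it are those other than
$\vartheta_1$. Therefore
$$
\chi^+(0,\eta)\le\log|\vartheta_2|<d\log\theta,\qquad\eta\in V .
$$
So \eqref{dim2} will follow from \eqref{dim1} once we show that $\zeta\in V$.

The positive vector $u=(\vol T_j^\fra)_{j\le m}$ is not in $V$, so
$\zeta-cu\in V$ for some $c\in\C$. Replacing each $\psi_j$ by
$\psi_j-c\one_{T_j^\fra}$ replaces $\zeta$ by $\zeta-cu$, and $A_R\phi$ by
$A_R\phi-c$. For the new function, $N_\beta$ is finite when $\beta>0$ is
small. Proposition~\ref{prop-main} then shows that $A_R\phi\to c$ uniformly as
$R\to\infty$. But $\int A_R\phi\,d\mu=\int\phi\,d\mu=0$, because $\mu$ is
invariant. Hence $c=0$ and $\zeta\in V$. \qed

\end{document}
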